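\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tG}{\widetilde G}

\title{Linearity Theorems for Dual Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every dual group in the sense of Voiculescu, compact or not, is the unitary group of an algebra. The first result is a coordinatization theorem which assumes no topology: groups $\Gamma_n\supset U(n)$ with block sums satisfying three elementary axioms are the unitary groups $U_n(R)$ of a $*$-algebra $R$. The second describes all dual groups of pro-$C^*$-algebras: they are exactly the unitary groups of convolution algebras of operator coalgebras. The third solves the analog of Hilbert's fifth problem: a locally compact dual group whose characters form a manifold is algebraic, and it is given by a finite-dimensional $*$-algebra. As an application, every linear action of a dual group containing the permutations leads back to the de Finetti theorem for the Brown algebra. Hence no such action characterizes free independence.
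\end{abstract}

\section{Introduction}

This article determines all dual groups. Introduced by Voiculescu \cite{Voi}, these are group objects for the free product of operator algebras. Their points have coordinates in an arbitrary $C^*$-algebra $A$, and two points can be multiplied even if their coordinates do not commute. The basic example is the unitary dual group $U_n^{\rm nc}\colon A\mapsto U_n(A)$, represented by the Brown algebra \cite{Bro}.

Baraquin, C\'ebron, Franz, Maassen and Weber \cite{BCFMW} found the distributional symmetry which $U_n^{\rm nc}$ describes. One would like to know which other symmetry objects of this kind exist. Classical and quantum groups offer a large supply, whereas the familiar dual groups are all defined by matrix multiplication. Yet Voiculescu's definition allows any continuous group law, on any noncommutative space. We show that the group law always comes from an associative algebra.

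\subsection{Overview of some structure theorems for cogroups}

Dual groups are cogroups in a category of algebras. The following table compares our results with the published structure theorems for cogroups which are closest to them.
\begin{center}\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{l|l|l}
Setting&Cogroups&Ref.\\ \hline\hline
groups&free groups&\cite{Kan}\\ \hline
connected graded algebras&tensor algebras of coalgebras&\cite{Ber}\\ \hline
complete algebras over an operad, char.\ $0$&free as algebras&\cite{Fre}\\ \hline
algebras, commutative group law&additive groups $\Hom(V,A)$&\cite{BH}\\ \hline\hline
pro-$C^*$-algebras&unitary groups of operator coalgebras&Thm.~\ref{thm-class}\\ \hline
locally compact, manifold of characters&unitary groups of fin.-dim.\ $*$-algebras&Thm.~\ref{thm-hilbert}
\end{tabular}
\end{center}
The results on algebras have a linear object to start from, such as the cotangent space $I/I^2$ of the augmentation ideal. In a $C^*$-algebra we have $I=I^2$, so there is no such starting point. Without compactness there is also no Haar trace to average over, and no bound on long products. An analytic theory of dual groups was suggested as a direction of research by C\'ebron and Ulrich \cite[Section~1.2]{CU}.

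\subsection{The role of block encodings in the proofs}

We build the algebra out of the group. Its elements are formal matrix coefficients $\eta^*g\xi$. The main observation is that the equation $\eta^*g\xi=0$ can be expressed by a commutation relation between two subgroups. This relation turns out to be linear in $\xi$ and $\eta$, and the algebra is then constructed like a Witt group. Since a commutation relation passes to ultraproducts, the same observation also controls the topology.

Some ingredients come from elsewhere. Multiplying corners of group elements after moving them into general position goes back to the double coset semigroups of Olshanski and Neretin \cite{Ner}. Adding corners by direct sums is known in quantum computing as a linear combination of unitaries, or block encoding \cite{CW,GSLW}. Our proof of surjectivity uses oblivious amplitude amplification \cite{BCCKS}, carried out over an abstract $*$-algebra.

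\subsection{Different kinds of dual groups}

Voiculescu works with pro-$C^*$-algebras, while \cite{BCFMW,CU} work with $*$-algebras, and one may also use von Neumann algebras. Our coordinatization theorem applies to all three settings. The finer results concern the first one.

\subsection{Further reading}

See \cite{Phi} for pro-$C^*$-algebras and \cite{BH,FS,Zha} for algebraic cogroups. Our axioms resemble those for noncommutative sets \cite{KVV}. Groups containing root subgroups were coordinatized by Shi \cite{Shi}; the groups considered here need not contain any unipotent element.

\section{Main results}

We answer the following question.
\begin{quote}
\emph{Which symmetry objects exist when groups are multiplied over the free product?}
\end{quote}

\subsection{Coordinatization of matricial groups}

A \emph{matricial group} is a sequence of groups $\Gamma_n\supset U(n)$ with block sums $g\oplus h$. The main axiom says that an element commuting with $1\oplus(-1)$ is a block sum; see Definition~\ref{def-mat}.

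\begin{thm*}[coordinatization, Theorem~\ref{thm-coord}]
Every matricial group is of the form $\Gamma_n=U_n(R)$, for a unique unital $*$-algebra $R$ spanned by the entries of its unitary matrices. Every morphism of matricial groups comes from a $*$-homomorphism.
\end{thm*}

It follows that every group-valued functor on $C^*$-algebras or von Neumann algebras which preserves binary products and equalizers is linear (Corollary~\ref{cor-functor}).

\subsection{Classification of dual groups}

For an operator coalgebra $E$, the completely bounded maps from $E$ to a $C^*$-algebra $A$ form a $*$-algebra under convolution. Its normalized unitary elements form a group $G_E(A)$; see Definition~\ref{def-coalg}.

\begin{thm*}[classification, Theorem~\ref{thm-class}]
Up to isomorphism, the dual groups are exactly the functors $G_E$, where $E$ is an operator coalgebra.
\end{thm*}

\subsection{Hilbert's fifth problem for dual groups}

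A locally Euclidean topological group is a Lie group, by the theorem of Gleason, Montgomery and Zippin \cite{MZ}. For dual groups the conclusion is stronger.

\begin{thm*}[Hilbert's fifth problem, Theorem~\ref{thm-hilbert}]
Let $G$ be a locally compact dual group. Then every $G(A)$ is a Banach--Lie group. If $G(\C)$ is locally Euclidean, there is a unique finite-dimensional $*$-algebra $R_0$ such that
\[G(A)=\{u\in 1+R_0\otimes A: u^*u=uu^*=1\}.\]
\end{thm*}

\subsection{De Finetti theorems for arbitrary dual groups}

Free independence is characterized by the quantum permutation group \cite{KS}. No linear action of a dual group can play this role.

\begin{thm*}[de Finetti theorem, Theorem~\ref{thm-definetti}]
Let $(x_1,\dots,x_n)$ be invariant under a linear action of a dual group containing the permutations. Then its components orthogonal to $(1,\dots,1)$ are invariant under $U_{n-1}^{\rm nc}$. If $n\ge4$ and the $x_i$ are $*$-free, they are shifted circular elements, with possibly different left and right variances.
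\end{thm*}

\section{Preliminaries}

Algebras are complex. Unital algebras are nonzero, and their homomorphisms are unital. We write $U_n(B)$ for the unitary group of $M_n(B)$, and $\xi\eta^*$ for the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. For orthonormal vectors $\zeta,\zeta'$, the \emph{flip} $f_{\zeta,\zeta'}$ is the unitary which exchanges them and fixes their orthogonal complement.

\subsection{Matricial groups}

\begin{Definition}\label{def-mat}
A \emph{matricial group} is a sequence of groups $\Gamma_n\supset U(n)$, $n\ge1$, with injective homomorphisms $\oplus\colon\Gamma_m\times\Gamma_n\to\Gamma_{m+n}$. These are associative, extend the block sum of unitary matrices, and satisfy:
\begin{itemize}\itemsep=0pt
\item[(M1)] the permutation matrix exchanging the two blocks conjugates $g\oplus h$ to $h\oplus g$;
\item[(M2)] for $g\in\Gamma_n$ and $k\ge1$, the $k$-fold sum $g\oplus\dots\oplus g$ commutes with the block matrix $(w_{ab}1_n)_{a,b}$ for every $w\in U(k)$;
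\item[(M3)] every element of $\Gamma_{m+n}$ commuting with $1_m\oplus(-1_n)$ is of the form $g\oplus h$.
\end{itemize}
A \emph{morphism} is a sequence of homomorphisms which preserves $\oplus$ and is the identity on each $U(n)$.
\end{Definition}

The groups $U_n(B)$ of a unital $*$-algebra $B$ form a matricial group. The groups $\{g\in GL_n(\C):|\det g|=1\}$ satisfy everything except (M3).

It is convenient to avoid bases. For a Hilbert space $H$ of finite dimension $n$, let $\Gamma(H)\supset U(H)$ be the copy of $\Gamma_n$ given by an orthonormal basis, a change of basis acting by conjugation. Put $\Gamma(0)=\{1\}$. For $L\subset H$ we regard $\Gamma(L)$ as a subgroup of $\Gamma(H)$ through $g\mapsto g\oplus1$, and we put $s_L=1-2P_L$. The axioms give the following rules.
\begin{itemize}\itemsep=0pt
\item[(G1)] We have $w\Gamma(L)w^{-1}=\Gamma(wL)$ for $w\in U(H)$. The groups $\Gamma(L)$ and $\Gamma(H\ominus L)$ commute and intersect trivially, and their product is the centralizer of $s_L$ in $\Gamma(H)$.
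\item[(G2)] For $g\in\Gamma(H)$, the product $g\otimes1$ of the copies of $g$ in the groups $\Gamma(H\otimes v_i)$ does not depend on the orthonormal basis $(v_i)$ of $\C^k$. Scalars are central in $\Gamma(H)$.
\end{itemize}
We say that $x\in\Gamma(H)$ \emph{fixes} $L$ if $x\in\Gamma(H\ominus L)$, and that it fixes a vector $\xi$ if it fixes $\C\xi$.

\begin{Lemma}\label{lem-basic}
Let $L\subset H$, and adjoin to $H$ a unit vector $\kappa\perp H$.
\begin{enumerate}\itemsep=0pt
\item An element $x\in\Gamma(H)$ fixes $L$ if and only if it commutes with $U(L\oplus\C\kappa)$.
\item If $\xi_1,\dots,\xi_r$ span $L$, the groups $U(\C\xi_i\oplus\C\kappa)$ generate $U(L\oplus\C\kappa)$ as an abstract group.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Necessity follows from (G1). Conversely, let $e_1,\dots,e_r$ be an orthonormal basis of $L$. Since $x$ commutes with every $s_{\C e_i}$, we have $x=x_0x_1\cdots x_r$ with $x_0\in\Gamma(H\ominus L)$ and $x_i\in\Gamma(\C e_i)$. Conjugation by $f_{e_i,\kappa}$ preserves $x$ and all factors other than $x_i$. Hence $x_i\in\Gamma(\C e_i)\cap\Gamma(\C\kappa)=\{1\}$.

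(2) The generated group is arcwise connected, hence a connected Lie subgroup \cite{Yam}. Its Lie algebra contains $i\kappa\kappa^*$ and $\xi\kappa^*-\kappa\xi^*$ for all $\xi\in L$. Modulo $i\mathbb R\kappa\kappa^*$, the brackets of these elements are the operators $\xi'\xi^*-\xi\xi'^*$, which span $\mathfrak u(L)$.
\end{proof}

\subsection{Dual groups}

Let $(C_\lambda)$ be a projective system of unital $C^*$-algebras over a directed set, with surjective connecting maps. For a unital $C^*$-algebra $A$, put $G(A)=\bigcup_\lambda\Hom(C_\lambda,A)$, where $\Hom$ denotes $*$-homomorphisms.

\begin{Definition}
A \emph{dual group} is such a system together with a group structure on $G(A)$ which is natural in $A$. Morphisms are natural group homomorphisms.
\end{Definition}

By the Yoneda lemma, for each $\lambda$ there are $\mu$ and $*$-homomorphisms $\Delta\colon C_\mu\to C_\lambda*C_\lambda$ and $\Sigma\colon C_\mu\to C_\lambda$ such that
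\[gh=(g\sqcup h)\circ\Delta,\qquad g^{-1}=g\circ\Sigma\qquad\text{for }g,h\in\Hom(C_\lambda,A).\]
Here $*$ is the full unital free product. Passing to a cofinal subsystem, we assume that the unit $\varepsilon\in G(\C)$ factors through every $C_\lambda$. Every dual group in the sense of \cite{Voi} is of this kind, with $C_\lambda$ the $C^*$-quotients of its pro-$C^*$-algebra. For countable systems the two notions agree.

\subsection{Operator coalgebras}

We use two standard facts. Let $V$ be a closed subspace of a unital $C^*$-algebra $D$.
\begin{itemize}\itemsep=0pt
\item[(O1)] Every completely bounded map $V\to B(K)$ is of the form $Y^*g(\cdot)X$, with $g$ a representation of $D$ and $X,Y$ bounded operators \cite[Theorems~8.2 and~8.4]{Pau}. If $\dim K$ is infinite and at least the density character of $D$, one can take $g$ on $K$ itself.
\item[(O2)] The map $a\otimes b\mapsto a^{(1)}b^{(2)}$ embeds the Haagerup tensor product $V\otimes_hV$ completely isometrically in $D*D$; see \cite{CES} and \cite[Chapter~5]{Pis}.
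\end{itemize}
For completely bounded $x,y\colon V\to A$, the map $a\otimes b\mapsto x(a)y(b)$ extends to a completely bounded map $x\cdot y\colon V\otimes_hV\to A$.

Let $E=(E_\lambda)$ be a projective system of operator spaces, whose connecting maps are complete contractions with dense range. Put $L(A)=\bigcup_\lambda CB(E_\lambda,A)$.

\begin{Definition}\label{def-coalg}
An \emph{operator coalgebra} is such a system with an element $z\in\varprojlim E_\lambda$ and, for each $\lambda$ and some $\mu$, two maps
\[\delta\colon E_\mu\to E_\lambda\otimes_hE_\lambda,\qquad \sharp\colon E_\mu\to E_\lambda.\]
Here $\delta$ is completely bounded, and $\sharp$ is antilinear with $(c_{ij})\mapsto(c_{ji}^\sharp)$ bounded uniformly in the matrix size. We require that
\[x\star y=(x\cdot y)\circ\delta,\qquad x^\dagger(c)=x(c^\sharp)^*\]
make $L(A)$ a unital $*$-algebra, naturally in $A$, on which $x\mapsto x(z)$ is a $*$-homomorphism. We set
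\[G_E(A)=\{x\in L(A): x\star x^\dagger=x^\dagger\star x=1,\ x(z)=1\}.\]
\end{Definition}

\begin{Example}\label{ex}
(1) Let $R_0$ be a finite-dimensional $*$-algebra, and let $E$ be the dual of its unitization, with $z$ the augmentation. Then $G_E(A)$ is the group of unitaries in $1+R_0\otimes A$. The algebra $M_n$ gives $U_n^{\rm nc}$. The algebra $M_{p+q}$, with the involution of a form of signature $(p,q)$, gives $U(p,q)^{\rm nc}$. The algebra $M_n\oplus M_n$ with $(a,b)^*=(b^*,a^*)$ gives $GL_n^{\rm nc}$.

(2) Take $\C[t]\oplus\C[t]$ with the last involution, and let $E_k$ be dual to the elements of degree at most $k$ in its unitization. Then $G_E(A)=GL_1(A[t])$.
\end{Example}

\section{Coordinatization of matricial groups}

We fix a matricial group. All Hilbert spaces in this section are finite-dimensional. We first construct a vector space, then its product, and finally we identify the unitary groups.

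\subsection{Null triples}

A \emph{triple} on $H$ is $T=(\eta,g,\xi)$ with $g\in\Gamma(H)$ and $\xi,\eta\in H$. It stands for a matrix coefficient $\eta^*g\xi$, which is not yet defined.

\begin{Definition}
Adjoin to $H$ two orthonormal vectors $\kappa,\kappa'\perp H$. The triple $(\eta,g,\xi)$ is \emph{null} if
\[g\,U(\C\xi\oplus\C\kappa)\,g^{-1}\quad\text{commutes with}\quad U(\C\eta\oplus\C\kappa').\]
\end{Definition}

This property does not change when $H$ is enlarged.

\begin{Lemma}\label{lem-null}
Let $(\eta,g,\xi)$ be a triple on $H$.
\begin{enumerate}\itemsep=0pt
\item It is null if and only if $(\xi,g^{-1},\eta)$ is null.
\item For fixed $g$ and $\eta$, the vectors $\xi$ for which it is null form a subspace. The same holds with $\xi$ and $\eta$ exchanged.
\item Let $x$ fix $\eta$, let $y$ fix $\xi$, and let $w,w'\in U(H)$. If one of $(\eta,g,\xi)$, $(\eta,xgy,\xi)$ and $(w'\eta,w'gw^{-1},w\xi)$ is null, then all are.
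\item If $g\in\Gamma(L)\Gamma(H\ominus L)$, $\xi\in L$ and $\eta\perp L$, then it is null.
\item If it is null and $\|\xi\|=1$, then $gf_{\xi,\kappa}g^{-1}$ fixes $\eta$ for every unit vector $\kappa\perp H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), conjugate by $g^{-1}$ and exchange $\kappa$ and $\kappa'$. Centralizers are groups, so (2) follows from Lemma~\ref{lem-basic}(2) and from (1). In (3), the element $y$ commutes with $U(\C\xi\oplus\C\kappa)$ and $x$ commutes with $U(\C\eta\oplus\C\kappa')$, while $w$ and $w'$ conjugate these groups to those of $w\xi$ and $w'\eta$. In (4), the two groups of the definition lie in $\Gamma(L\oplus\C\kappa)$ and $\Gamma((H\ominus L)\oplus\C\kappa')$. Finally, (5) follows from Lemma~\ref{lem-basic}(1).
\end{proof}

The sum of triples on $H$ and $H'$ is the triple $T\oplus T'=(\eta+\eta',g\oplus g',\xi+\xi')$ on $H\oplus H'$.

\begin{Lemma}\label{lem-witt}
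\begin{enumerate}\itemsep=0pt
\item If $T'$ is null, then $T\oplus T'$ is null if and only if $T$ is null.
\item If $g\in\Gamma(H)$ and $\sum_{i=1}^r\xi_i\eta_i^*=0$ in $B(H)$, then $\bigoplus_i(\eta_i,g,\xi_i)$ is null.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Put $k=g\oplus g'$. By Lemma~\ref{lem-null}(3) and (4), the triples $(\eta',k,\xi')$, $(\eta,k,\xi')$ and $(\eta',k,\xi)$ are null. By Lemma~\ref{lem-null}(2), so is $(\eta+\eta',k,\xi')$. Using the same statement twice more, $T\oplus T'$ is null if and only if $(\eta+\eta',k,\xi)$ is null, if and only if $(\eta,k,\xi)$ is null. Since $g'$ fixes $\eta$, this means that $T$ is null.

(2) The sum is $(\sum\eta_i\otimes e_i,\,g\otimes1,\,\sum\xi_i\otimes e_i)$ on $H\otimes\C^r$. Let $V=\{(\langle\xi_i,a\rangle)_i:a\in H\}\subset\C^r$. The third entry lies in $H\otimes V$, and the hypothesis says that the first lies in $H\otimes V^\perp$. Apply (G2) and Lemma~\ref{lem-null}(4).
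\end{proof}

Isomorphism classes of triples form a commutative monoid. Identify $T$ and $T'$ if $T\oplus N\cong T'\oplus N'$ for some null triples $N,N'$. Let $R$ be the quotient, and denote classes by $[\eta,g,\xi]$. Enlarging $H$ adds a null triple, so it does not change the class.

By Lemma~\ref{lem-witt}(2), $[\eta,g,-\xi]$ is an additive inverse of $[\eta,g,\xi]$, so $R$ is an abelian group. By Lemma~\ref{lem-witt}(1),
\begin{equation}\label{eq-zero}
[\eta,g,\xi]=0\iff(\eta,g,\xi)\text{ is null}.
\end{equation}
The operation $\lambda[\eta,g,\xi]=[\eta,g,\lambda\xi]$ is well defined, since it preserves sums and null triples. By Lemma~\ref{lem-witt}(2), it makes $R$ a vector space, and $[\eta,g,\xi]$ is linear in $\xi$ and antilinear in $\eta$.

Adding $(\eta,g,-\xi)$ to the three triples of Lemma~\ref{lem-null}(3), and applying that statement to the sums, we obtain
\begin{equation}\label{eq-inv}
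[\eta,g,\xi]=[\eta,xgy,\xi]=[w'\eta,w'gw^{-1},w\xi]
\end{equation}
whenever $x$ fixes $\eta$, $y$ fixes $\xi$, and $w,w'$ are unitaries. Let $1_R=[1,1,1]$ be the class of the trivial triple on $\C$. Then Lemma~\ref{lem-null}(4) and \eqref{eq-inv} give $[\eta,w,\xi]=\langle w\xi,\eta\rangle1_R$ for $w\in U(H)$.

\subsection{The product}

The next lemma allows us to insert arbitrary operators between two group elements.

\begin{Lemma}\label{lem-insert}
For $g,h\in\Gamma(H)$ and $\xi,\eta\in H$, the map $w\mapsto[\eta,gwh,\xi]$ on $U(H)$ extends uniquely to a linear map $B(H)\to R$.
\end{Lemma}

\begin{proof}
Unitaries span $B(H)$. Since scalars are central, the map commutes with multiplication by phases. It therefore suffices to show that $\sum t_i[\eta,gw_ih,\xi]=0$ whenever $\sum t_iw_i=0$, with $t_i>0$ and $\sum t_i=1$.

Put $v=(\sqrt{t_i})_i$, $L=H\otimes v$ and $d=\bigoplus w_i$. The sum in question is
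\[[\eta\otimes v,\ (g\otimes1)\,d\,(h\otimes1),\ \xi\otimes v].\]
By (G2) and \eqref{eq-inv}, we may replace $g\otimes1$ and $h\otimes1$ by the copies $g_1,h_1\in\Gamma(L)$ of $g$ and $h$. The hypothesis says that $dL\perp L$, and hence also $d^{-1}L\perp L$. So $dh_1d^{-1}$ and $d^{-1}g_1d$ fix $L$. In particular $dh_1d^{-1}$ commutes with $g_1$, which gives
\[g_1dh_1=(dh_1d^{-1})\,d\,(d^{-1}g_1d).\]
By \eqref{eq-inv}, the sum equals $[\eta\otimes v,d,\xi\otimes v]=0$.
\end{proof}

\begin{Proposition}\label{prop-alg}
The space $R$ is a $*$-algebra with unit $1_R$ and involution $[\eta,g,\xi]^*=[\xi,g^{-1},\eta]$. For $g,h\in\Gamma(H)$ and an orthonormal basis $(e_l)$ of $H$, we have
\begin{equation}\label{eq-mult}
[\eta,gh,\xi]=\sum_l[\eta,g,e_l]\,[e_l,h,\xi].
\end{equation}
\end{Proposition}

\begin{proof}
Let $T=(\eta,g,\zeta)$ and $T'=(\zeta',h,\xi)$ be triples on $H$ and $H'$. Let $\Phi\colon B(H\oplus H')\to R$ be the linear extension of $w\mapsto[\eta,gwh,\xi]$, and set
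\[T\cdot T'=\Phi(\zeta\zeta'^*).\]
The symmetry $s_{H'}$ commutes with $g$ and fixes $\eta$, while $s_H$ commutes with $h$ and fixes $\xi$. Hence $\Phi(s_{H'}S)=\Phi(S)=\Phi(Ss_H)$, and averaging gives $\Phi(S)=\Phi(P_HSP_{H'})$ for all $S$. Thus, for unit vectors $\zeta$ and $\zeta'$,
\begin{equation}\label{eq-flip}
T\cdot T'=[\eta,\,gf_{\zeta,\zeta'}h,\,\xi].
\end{equation}
The product is linear or antilinear in each of the four vectors, and by \eqref{eq-flip} it is unaffected by enlarging $H$ or $H'$.

Suppose that $T$ is null. To show that $T\cdot T'=0$, we may assume that $\zeta,\zeta'$ are unit vectors. Then $x=gf_{\zeta,\zeta'}g^{-1}$ fixes $\eta$ by Lemma~\ref{lem-null}(5). So $T\cdot T'=[\eta,xgh,\xi]=[\eta,gh,\xi]$, which is zero by Lemma~\ref{lem-null}(4). The case where $T'$ is null is symmetric.

Now let $T=T_1\oplus T_2$, so that $T\cdot T'=\sum_{i,j}(\eta_i,g_1\oplus g_2,\zeta_j)\cdot T'$. The terms with $i\ne j$ vanish, because their first factor is null. For $i=j$, the other block of $g_1\oplus g_2$ fixes $\eta_i$ and can be dropped from \eqref{eq-flip}. So the product is additive in $T$, and likewise in $T'$. It therefore descends to a bilinear product on $R$.

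The classes of triples with unit vectors span $R$. For three such triples $(\eta,g,\zeta)$, $(\zeta',h,\omega)$ and $(\omega',k,\xi)$, both bracketings of the product equal $[\eta,gf_{\zeta,\zeta'}hf_{\omega,\omega'}k,\xi]$. This proves associativity. By \eqref{eq-flip} and \eqref{eq-inv}, $1_R$ is a unit. The involution is well defined by Lemma~\ref{lem-null}(1). It is antilinear, and it reverses products by \eqref{eq-flip}.

For \eqref{eq-mult}, let $H'$ be a copy of $H$, denote copies by primes, and let $\tau$ exchange $H$ and $H'$. Then $h=\tau h'\tau$, so $[\eta,gh,\xi]=[\eta,g\tau h',\xi']$. Since $P_H\tau P_{H'}=\sum_le_le_l'^*$, this is the right-hand side of \eqref{eq-mult}.
\end{proof}

\subsection{Identification of the unitary groups}

For $g\in\Gamma_n$, put $m(g)=([e_i,g,e_j])_{i,j}\in M_n(R)$. By Proposition~\ref{prop-alg}, $m$ is a homomorphism into $U_n(R)$. It is the identity on $U(n)$, and it preserves block sums by Lemma~\ref{lem-null}(4) and \eqref{eq-inv}.

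\begin{Theorem}\label{thm-coord}
The map $m\colon\Gamma_n\to U_n(R)$ is an isomorphism for every $n$. The assignment $\Gamma\mapsto R$ is an equivalence between the category of matricial groups and the category of unital $*$-algebras spanned by the entries of their unitary matrices.
\end{Theorem}

\begin{proof}
\emph{Injectivity.} Let $g\in\Gamma(H)$ with $m(g)=1$, and let $L\subset H$ with complement $L^\perp$. By \eqref{eq-zero}, the triple $(\eta,g,\xi)$ is null for all $\xi\in L$ and $\eta\in L^\perp$. By Lemma~\ref{lem-basic}(2), the group $gU(L\oplus\C\kappa)g^{-1}$ commutes with $U(L^\perp\oplus\C\kappa')$. Hence $gs_Lg^{-1}\in\Gamma(L)$ by Lemma~\ref{lem-basic}(1). In the same way, $gs_{L^\perp}g^{-1}\in\Gamma(L^\perp)$. The product of these two elements is $-1=s_Ls_{L^\perp}$, so (G1) gives $gs_Lg^{-1}=s_L$.

Apply this conclusion to $g\oplus1$ on $H\oplus H$, with $L$ the antidiagonal. Then $s_L$ exchanges the two blocks, so $g\oplus1=1\oplus g$ and $g=1$.

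\emph{Surjectivity.} Let $a\in U_n(R)$ and write $a_{ij}=[\eta_{ij},g_{ij},\xi_{ij}]$. Put $g_0=\bigoplus g_{ij}$, and define scalar matrices $X,Y$ by $Xe_j=\sum_i\xi_{ij}$ and $Ye_i=\sum_j\eta_{ij}$. Then $a=Y^*m(g_0)X$.

Choose $k\ge1$ so large that $\vartheta=\pi/(4k+2)$ and $\sigma=\sin\vartheta$ satisfy $\sigma\|X\|^2\le1$ and $\sigma\|Y\|^2\le1$. The columns
\[X_1=\bigl(\sqrt\sigma X,\ (1-\sigma X^*X)^{1/2},\ 0\bigr),\qquad Y_1=\bigl(\sqrt\sigma Y,\ 0,\ (1-\sigma Y^*Y)^{1/2}\bigr)\]
are isometries, and $Y_1^*m(g_0\oplus1_{2n})X_1=\sigma a$. Multiplying on both sides by scalar unitaries, we find $g\in\Gamma_N$ such that $W=m(g)$ satisfies $\iota^*W\iota=\sigma a$. Here $\iota\colon\C^n\to\C^N$ is the standard inclusion.

Consider the $N\times n$ matrices $F=\iota a$ and $F'=(W\iota-\sigma F)/\cos\vartheta$ over $R$. As $a$ and $W$ are unitary, we have
\[F^*F=F'^*F'=1,\qquad F^*F'=0,\qquad FF^*=\iota\iota^*=:P.\]
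Put $V_\phi=F\sin\phi+F'\cos\phi$ and $s=1-2P$. Then $W\iota=V_\vartheta$ and $-WsW^*=2V_\vartheta V_\vartheta^*-1$. It follows that
\[sV_\phi=V_{-\phi},\qquad -WsW^*V_\phi=V_{2\vartheta-\phi}.\]
Hence the element $g'=(-gsg^{-1}s)^kg$ satisfies $m(g')\iota=V_{(2k+1)\vartheta}=\iota a$. Consequently $m(g')Pm(g')^*=P$. By injectivity, $g'$ commutes with $s$. By (M3), $g'=g_1\oplus g_2$, and $m(g_1)=a$.

\emph{Equivalence.} A morphism of matricial groups preserves null triples, sums and \eqref{eq-flip}. So it induces a $*$-homomorphism compatible with the maps $m$. This is the only such homomorphism, since the entries of the matrices $m(g)$ span $R$.

It remains to compute $R$ when $\Gamma_n=U_n(B)$. We claim that $(\eta,g,\xi)$ is null if and only if $\eta^*g\xi=0$ in $B$, and we may assume $\|\xi\|=1$. If the triple is null, Lemma~\ref{lem-null}(5) gives $\eta^*g\xi=\eta^*gf_{\xi,\kappa}g^{-1}\kappa=\eta^*\kappa=0$. Conversely, let $\eta^*g\xi=0$, and take $w\in U(\C\xi\oplus\C\kappa)$ and $w'\in U(\C\eta\oplus\C\kappa')$. Then both products of $g(w-1)g^{-1}$ and $w'-1$ vanish, so the triple is null. Thus $[\eta,g,\xi]\mapsto\eta^*g\xi$ is an injective $*$-homomorphism from $R$ onto the span of the entries of the unitary matrices over $B$.
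\end{proof}

\section{Classification of dual groups}

We now apply Theorem~\ref{thm-coord} to one coefficient algebra at a time. We then show that the resulting algebras are spaces of completely bounded maps.

\subsection{Group-valued functors}

\begin{Corollary}\label{cor-functor}
Let $G$ be a group-valued functor on unital $C^*$-algebras, on von Neumann algebras, or on unital $*$-algebras, which preserves binary products and equalizers. Then there are a functor $A\mapsto R(A)$ to unital $*$-algebras and natural $*$-homomorphisms $\chi\colon R(A)\to A$ such that, naturally in $A$,
\[G(A)\cong\{u\in U_1(R(A)):\chi(u)=1\}.\]
\end{Corollary}

\begin{proof}
The group $U_1(A)$ acts on $G(A)$ through the inner automorphisms of $A$. Put $\tG(A)=G(A)\rtimes U_1(A)$. This functor also preserves binary products and equalizers, and $\tG(\Ad w)$ is conjugation by $w$.

Let $\Gamma_n=\tG(M_n(A))$. The inclusion $M_m(A)\oplus M_n(A)\subset M_{m+n}(A)$ is the equalizer of the identity and $\Ad(1\oplus-1)$. It therefore induces injective block sums which satisfy (M3). Associativity, (M1) and (M2) follow from functoriality. Let $R(A)$ be the algebra of Theorem~\ref{thm-coord}. The projections $\Gamma_n\to U_n(A)$ form a morphism with kernels $G(M_n(A))$, and this morphism induces $\chi$.
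\end{proof}

From now on $G$ is a dual group; it satisfies the hypothesis of the corollary. Then $\tG$ is a dual group as well, given by the system $D_\lambda=C_\lambda*C(\mathbb T)$. Let $z$ be the generator of $C(\mathbb T)$, and write
\[\theta\colon\tG(A)\to U_1(R(A))\]
for the isomorphism $m$. The inclusions $U_n(A)\subset\tG(M_n(A))$ induce a natural embedding $A\subset R(A)$. We have $\theta(w)=w$ for $w\in U_1(A)$, $\chi|_A=\mathrm{id}$, and $\chi(\theta(g))=g(z)$.

\begin{Lemma}\label{lem-nat}
\begin{enumerate}\itemsep=0pt
\item A jointly injective family of $*$-homomorphisms $A\to A_i$ induces a jointly injective family $R(A)\to R(A_i)$.
\item If $g,h\in\tG(A)$ and $S\in A$ satisfy $Sg(\cdot)=h(\cdot)S$, then $S\theta(g)=\theta(h)S$.
\item Let $g\in\tG(B(K))$, $g'\in\tG(B(K'))$ and $X,Y\in B(K)$. Then $Y^*\theta(g)X=0$ if and only if $(Y\oplus0)^*\theta(g\oplus g')(X\oplus0)=0$ in $R(B(K\oplus K'))$.
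\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By \eqref{eq-zero}, an element of $R(A)$ vanishes exactly when certain elements of some $\tG(M_n(A))$ commute. The maps $\tG(M_n(A))\to\tG(M_n(A_i))$ are jointly injective.

(2) The matrix $\left(\begin{smallmatrix}0&0\\S&0\end{smallmatrix}\right)$ commutes with the image of $g\oplus h$, so it is a linear combination of unitaries commuting with that image. These unitaries commute with $g\oplus h$ in $\tG(M_2(A))$, hence with $\theta(g)\oplus\theta(h)$.

(3) Let $A=B(K)\oplus B(K')$. Apply (1) to the two projections of $A$, and to its inclusion in $B(K\oplus K')$.
\end{proof}

\subsection{Linear elements}

\begin{Proposition}\label{prop-E}
For every $\lambda$ there is a closed subspace $E_\lambda\subset D_\lambda$ such that, for every representation $g$ of $D_\lambda$ on a Hilbert space $K$ and all $X,Y\in B(K)$,
\begin{equation}\label{eq-E}
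Y^*\theta(g)X=0\iff Y^*g(c)X=0\ \text{ for all }c\in E_\lambda.
\end{equation}
For $\mu\ge\lambda$, the quotient map sends $E_\mu$ onto a dense subspace of $E_\lambda$. Moreover $z\in E_\lambda$.
\end{Proposition}

\begin{proof}
Let $g$ be a representation of $D_\lambda$ on $K$, and let $\xi,\eta\in K$. Call $(\eta,g,\xi)$ \emph{negligible} if its value
\[(\kappa\eta^*)\,\theta(g)\,(\xi\kappa^*)\in R(B(K))\]
vanishes. This does not depend on the unit vector $\kappa$. By Lemma~\ref{lem-nat}(3), it does not change when a direct summand is added to $g$.

By Lemma~\ref{lem-nat}(2), projections onto invariant subspaces commute with $\theta(g)$. This has two consequences. First, the value of a direct sum of two triples is the sum of their values, all computed on the direct sum of the spaces. Second, a triple is negligible if the functional $\langle g(\cdot)\xi,\eta\rangle$ is zero; use the projection onto $\overline{g(D_\lambda)\xi}$. Hence negligibility depends only on this functional, and the functionals of negligible triples form a subspace $N_\lambda\subset D_\lambda^*$.

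We show that $N_\lambda$ is weak$^*$ closed. Let $\varphi_i\in N_\lambda$ have norm at most $1$ and converge to $\varphi$ along an ultrafilter $\omega$. Write $\varphi_i=\langle g_i(\cdot)\xi_i,\eta_i\rangle$ on $K_i$, with $\|\xi_i\|,\|\eta_i\|\le1$. By Lemma~\ref{lem-nat}(1), the vanishing of the values holds in $R(\prod_iB(K_i))$. It therefore holds in $R(B(K_\omega))$, where $K_\omega$ is the Hilbert space ultraproduct. Thus $(\eta_\omega,g_\omega,\xi_\omega)$ is negligible, and its functional is $\varphi$. By the Krein--\v Smulian theorem, $N_\lambda$ is the annihilator of a closed subspace $E_\lambda\subset D_\lambda$.

If $Y^*\theta(g)X=0$, then every triple $(Y\eta,g,X\xi)$ is negligible, so $Y^*g(E_\lambda)X=0$. Conversely, the latter condition makes all these triples negligible. Hence $PY^*\theta(g)XP=0$ for every finite-rank projection $P$. Take the ultrapower along an ultrafilter for which $P\to1$ strongly. As above, we get
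\[P_\omega Y_\omega^*\theta(g_\omega)X_\omega P_\omega=0.\]
The copy of $K$ in $K_\omega$ lies in the range of $P_\omega$, and it reduces $g_\omega$, $X_\omega$ and $Y_\omega$. Multiply on both sides by the projection onto $K$ and apply Lemma~\ref{lem-nat}(3). This proves \eqref{eq-E}.

We have $N_\mu\cap D_\lambda^*=N_\lambda$, so the Hahn--Banach theorem gives the statement on $E_\mu$. Applying $\chi$ to the value of a negligible triple shows that $N_\lambda$ annihilates $z$.
\end{proof}

\subsection{The classification theorem}

\begin{Theorem}\label{thm-class}
Let $G$ be a dual group. The system $E=(E_\lambda)$ of Proposition~\ref{prop-E} is an operator coalgebra, $E_\lambda$ generates $D_\lambda$, and restriction to $E$ is a natural isomorphism $G(A)\to G_E(A)$. Conversely, $G_E$ is a dual group for every operator coalgebra $E$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the structure maps.} Given $\lambda$, choose $\mu$ such that the coproduct $\Delta\colon D_\mu\to D_\lambda*D_\lambda$ and the coinverse $\Sigma\colon D_\mu\to D_\lambda$ of $\tG$ are defined.

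Let $\varphi$ be a bounded functional on $D_\lambda*D_\lambda$ which vanishes on $E_\lambda^{(1)}E_\lambda^{(2)}$. Write $\varphi=\langle(g\sqcup h)(\cdot)\xi,\eta\rangle$, and let $Q$ be the projection onto $\overline{h(E_\lambda)\xi}$. Then $\eta^*g(E_\lambda)Q=0$ and $(1-Q)h(E_\lambda)\xi=0$. By \eqref{eq-E},
\[(\kappa\eta^*)\theta(g)Q=0,\qquad(1-Q)\theta(h)(\xi\kappa^*)=0.\]
Since $\theta(gh)=\theta(g)\theta(h)$, the triple $(\eta,gh,\xi)$ is negligible. So $\varphi$ vanishes on $\Delta(E_\mu)$. By Hahn--Banach and (O2), $\Delta$ restricts to a complete contraction $\delta\colon E_\mu\to E_\lambda\otimes_hE_\lambda$.

If $(\eta,g,\xi)$ is negligible, then so is $(\xi,g^{-1},\eta)$, by taking adjoints. Hence $c^\sharp:=\Sigma(c)^*$ lies in $E_\lambda$ for $c\in E_\mu$. With the operations of Definition~\ref{def-coalg}, we thus have
\begin{equation}\label{eq-rest}
g|_E\star h|_E=(gh)|_E,\qquad(g|_E)^\dagger=g^{-1}|_E.
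\end{equation}

\emph{Step 2: comparison with $R$.} Let $\dim K$ be infinite and at least the density character of every $D_\lambda$. By (O1), each element of $L(B(K))$ has the form $Y^*g(\cdot)X|_E$, with $g\in\tG(B(K))$ and $X,Y\in B(K)$. Define
\[J\bigl(Y^*g(\cdot)X|_E\bigr)=Y^*\theta(g)X.\]
A sum of two such expressions is again of this form. Indeed, choose isometries with $S_1S_1^*+S_2S_2^*=1$, and put $g=\sum S_ig_i(\cdot)S_i^*$, $X=\sum S_iX_i$ and $Y=\sum S_iY_i$. By Lemma~\ref{lem-nat}(2), we also have $Y^*\theta(g)X=\sum Y_i^*\theta(g_i)X_i$. So \eqref{eq-E} shows that
\[J\colon L(B(K))\to R(B(K))\]
is a well-defined injective map of $B(K)$-bimodules.

In particular $wg(\cdot)w'|_E=(wgw')|_E$ for unitaries $w,w'$, where the product on the right is taken in $\tG(B(K))$. Therefore the elements $g|_E$ span $L(B(K))$. By \eqref{eq-rest}, $J$ preserves products, adjoints and units, and $\chi(J(x))=x(z)$.

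Every unital $C^*$-algebra $A$ embeds in such a $B(K)$. Hence $L(A)\subset L(B(K))$ is a unital $*$-algebra, and $E$ is an operator coalgebra.

\emph{Step 3: generation.} We follow the usual proof that epimorphisms of $C^*$-algebras are surjective \cite{Rei}. Let $D'$ be the unital $C^*$-algebra generated by $E_\lambda$, and let $g$ be a large multiple of the universal representation of $D_\lambda$. If a unitary $w$ commutes with $g(D')$, then $wgw^{-1}$ and $g$ agree on $E_\lambda$. They are then equal, since $J(g|_E)=\theta(g)$ and $\theta$ is injective. Thus $g(D_\lambda)\subset g(D')''$. Every bounded functional on $D_\lambda$ is normal in this representation, so $D'=D_\lambda$ by Hahn--Banach.

\emph{Step 4: the isomorphism.} Restriction is an injective natural homomorphism from $\tG(A)$ to the unitary group of $L(A)$. Let $x\in L(A)$ be unitary, and embed $A$ in $B(K)$ as above. By Theorem~\ref{thm-coord}, $J(x)=\theta(g)$ for some $g\in\tG(B(K))$, and so $g|_E=x$. By Step~3, $g$ takes its values in $A$. Hence restriction is surjective. The subgroup $G(A)$ is cut out by the equation $g(z)=1$.

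\emph{Step 5: the converse.} Let $E$ be an operator coalgebra. Fix $\lambda$ and $r>0$ such that the unit of $L(\C)$ lies in the ball of radius $r$ of $CB(E_\lambda,\C)$. Consider the linear maps $x\colon E_\lambda\to A$ with $\|x\|_{cb}\le r$ which belong to $G_E(A)$. These conditions are preserved by $*$-homomorphisms and direct products, and by passing to the $C^*$-subalgebra generated by $x(E_\lambda)$. So they have a universal unital $C^*$-algebra $C_{\lambda,r}$, generated by the range of the universal map. These algebras form a projective system with surjective connecting maps, and $G_E(A)=\bigcup\Hom(C_{\lambda,r},A)$.
\end{proof}

\begin{Remark}
Different coalgebras may define the same dual group. The one constructed above is canonical, and its algebra $L(B(K))$ is spanned by unitaries for all large $K$. By Theorem~\ref{thm-coord}, the dual group determines these algebras for any coalgebra with that property.
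\end{Remark}

\section{Hilbert's fifth problem for dual groups}

We put $C=\varprojlim C_\lambda$ and give $G(\C)$ the topology of pointwise convergence on $C$. Local compactness means that some neighborhood of the identity is bounded, uniformly in the coefficient algebra.

\begin{Definition}
A dual group is \emph{locally compact} if there are $c_1,\dots,c_r\in C$ and an index $\lambda_0$ with the following property: for every $A$, each $g\in G(A)$ satisfying $\max_i\|g(c_i)-\varepsilon(c_i)1\|<1$ factors through $C_{\lambda_0}$.
\end{Definition}

\begin{Theorem}\label{thm-hilbert}
Let $G$ be a locally compact dual group.
\begin{enumerate}\itemsep=0pt
\item We have $L(A)=CB(E_{\lambda_0},A)$. Up to an equivalent norm this is a Banach $*$-algebra, and $G(A)$ is a Banach--Lie group.
\item If $G(\C)$ is locally Euclidean, there is a finite-dimensional $*$-algebra $R_0$, unique up to isomorphism, such that $G(A)$ is naturally the group of unitaries in $1+R_0\otimes A$.
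\end{enumerate}
Conversely, every finite-dimensional $*$-algebra arises in this way.
\end{Theorem}

\begin{proof}
(1) Let $K$ be large, and let $g$ be a representation of some $D_\mu$ on $K$. In $\tG(B(K\oplus K))$, consider
\[k=g\oplus1,\qquad r_t=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix},\qquad k_t=kr_tk^{-1}.\]
The word $(k,w)\mapsto kwk^{-1}$ is given by a $*$-homomorphism $D_\nu\to D_\mu*C(\mathbb T)$. Hence $k_t(c_i)$ is norm continuous in $t$, and it equals $\varepsilon(c_i)1$ at $t=0$. So $k_t$ factors through $D_{\lambda_0}$ for small $t>0$.

By \eqref{eq-rest} and Step~2 above, the upper right entry of $k_t|_E\in M_2(L(B(K)))$ is $(\sin t)\,g|_E$. It follows that $g|_E\in CB(E_{\lambda_0},B(K))$. These elements span $L(B(K))$, so $L(B(K))=CB(E_{\lambda_0},B(K))$. The same equality holds for $A\subset B(K)$, because the connecting maps have dense range.

For $\mu\ge\lambda_0$, the map $CB(E_{\lambda_0},A)\to CB(E_\mu,A)$ is thus a bounded bijection. By the open mapping theorem, the product and the involution of $L(A)$ are bounded. The exponential map of $L(A)$ then provides a chart for $G(A)$, modeled on $\{a:a^\dagger=-a,\ a(z)=0\}$.

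(2) Let $R_0=\{a\in L(\C):a(z)=0\}$. Take a real subspace of finite dimension $d$ in the skew-adjoint part of $R_0$. Choose in it a closed ball $B$ around $0$ on which the exponential is injective. The inclusion $B\to R_0$ is a skew-adjoint element of $L(C(B))$. Its exponential belongs to $G(C(B))$, so it defines a continuous injection $B\to G(\C)$. By invariance of domain, $d$ is at most the dimension of $G(\C)$ at the identity.

Hence $R_0$ and $E_{\lambda_0}$ are finite-dimensional, and $L(A)=(\C1\oplus R_0)\otimes A$. This gives the description of $G(A)$. A finite-dimensional unital $*$-algebra is spanned by its unitaries, as one sees by differentiating $e^{ta}$ for skew-adjoint $a$. Uniqueness therefore follows from Theorem~\ref{thm-coord}, applied to $G(M_n(\C))\rtimes U(n)$.

For the converse, use Example~\ref{ex}(1) and take the coordinates of $u-1$ as the elements $c_i$. The group $G(\C)$ is then a real algebraic group.
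\end{proof}

\begin{Remark}
In case (2), the dual group is defined by finitely many quadratic equations and has a quadratic coproduct. So it is the completion of a dual group in the algebraic sense of \cite{BCFMW}. Local compactness cannot be omitted: in Example~\ref{ex}(2) we have $G(\C)=\C^\times$, while $G(M_2(\C))=GL_2(\C[t])$ is infinite-dimensional.
\end{Remark}

\section{De Finetti theorems for arbitrary dual groups}

We return to distributional symmetries. A \emph{linear action} of a dual group $G$ on $n$ variables is a natural homomorphism $v\colon G(A)\to GL_n(A)$. It \emph{contains the permutations} if $v$ maps some subgroup of $G(\C)$ isomorphically onto the permutation matrices.

A column $x=(x_1,\dots,x_n)$ in a noncommutative probability space is \emph{invariant} if $v(g)x$ has the $*$-distribution of $x$ for every $g\in G(A)$, whenever $A$ carries a tracial state and is free from $x$. For $b\in\mathbb R^n$ we write $x(b)=\sum_ib_ix_i$, and we put $\mathbf1=(1,\dots,1)$.

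We use the finite de Finetti theorem \cite[Theorem~4.2]{BCFMW}. It implies that if $(y_1,\dots,y_k)$ is invariant under $U_k^{\rm nc}$, then all its joint free $*$-cumulants vanish except possibly
\begin{equation}\label{eq-cum}
\kappa_{2r}(y_{i_1}^*,y_{i_1},\dots,y_{i_r}^*,y_{i_r})\quad\text{and}\quad\kappa_{2r}(y_{i_1},y_{i_2}^*,y_{i_2},\dots,y_{i_r}^*,y_{i_r},y_{i_1}^*),
\end{equation}
and neither of these depends on the indices.

\begin{Theorem}\label{thm-definetti}
Let $n\ge2$, and let $x$ be invariant under a linear action of a dual group which contains the permutations.
\begin{enumerate}\itemsep=0pt
\item If $a^1,\dots,a^{n-1}$ is an orthonormal basis of $\mathbf1^\perp\subset\mathbb R^n$, then $y=(x(a^1),\dots,x(a^{n-1}))$ is invariant under $U_{n-1}^{\rm nc}$.
\item If $n\ge4$ and the $x_i$ are $*$-free, then all $*$-cumulants of $x_i$ vanish except possibly $\kappa_1(x_i)$, $\kappa_1(x_i^*)$, $\kappa_2(x_i,x_i^*)$ and $\kappa_2(x_i^*,x_i)$.
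\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Extend $v$ to $\tG$ by $\tilde v(g,w)=v(g)(1_n\otimes w)$. We have $GL_n(M_k(A))\cong U_k(B)$, where $B=M_n(A)\oplus M_n(A)$ carries the involution $(a,b)^*=(b^*,a^*)$. In this way $\tilde v$ is a morphism of matricial groups. By Theorem~\ref{thm-coord}, there is an algebra homomorphism $\rho\colon R(A)\to M_n(A)$ with $\rho\circ\theta=\tilde v$.

The given copy of $S_n$ in $G(\C)$ commutes with $U_1(A)$ in $\tG(A)$. So $\theta$ induces a $*$-homomorphism $\C[S_n]\otimes A\to R(A)$. Its compositions with $\rho$ and with $\chi$ are the permutation representation and the trivial representation, tensored with the identity of $A$.

Let $p\in\C[S_n]$ be the central projection of the irreducible representation on $\mathbf1^\perp$. The basis $(a^j)$ identifies $p\,\C[S_n]$ with $M_{n-1}$. For $u\in U_{n-1}(A)$, the image of $u+(1-p)$ in $R(A)$ is a unitary on which $\chi$ takes the value $1$. It therefore equals $\theta(g)$ for some $g\in G(A)$. The matrix $v(g)$ acts as $u$ on $\mathbf1^\perp$ and fixes $\mathbf1$. Hence $uy$ has the distribution of $y$.

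(2) Invariance under the permutations shows that the $x_i$ are identically distributed. For $b^1,\dots,b^m\in\mathbf1^\perp$ and $e_j\in\{1,*\}$, freeness gives
\[\kappa_m\bigl(x(b^1)^{e_1},\dots,x(b^m)^{e_m}\bigr)=\kappa_m(x_1^{e_1},\dots,x_1^{e_m})\sum_ib^1_i\cdots b^m_i.\]
By (1) and \eqref{eq-cum}, the left-hand side vanishes if $m=2$ and $e_1=e_2$. This shows $\kappa_2(x_1,x_1)=\kappa_2(x_1^*,x_1^*)=0$. It also vanishes whenever $b^1$ is orthogonal to both $b^2$ and $b^m$.

Let $m\ge3$. Since $n\ge4$, there is $b\in\mathbf1^\perp$ with three distinct positive coordinates. By strict convexity, the vector $(b_i^{m-1})_i$ is not in the span of $\mathbf1$ and $b$. So there is $b^1$ orthogonal to $\mathbf1$ and $b$ with $\sum_ib^1_ib_i^{m-1}\ne0$. Taking $b^2=\dots=b^m=b$ yields $\kappa_m(x_1^{e_1},\dots,x_1^{e_m})=0$.
\end{proof}

\end{document}
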